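\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\paragraph{\normalfont \textit{Proof:}}}{\hfill$\square$\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\title{Virtual compacta and compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a compact metrizable space in a forcing extension, whose homeomorphism type does not depend on the generic filter, comes from a compact Hausdorff space of the ground model. We show that it does if the forcing can leave $\omega_2$ uncountable, and also if its homeomorphism group is locally compact. Every forcing that makes $\omega_2$ countable carries counterexamples. These can be chosen to be zero-dimensional, to have abelian homeomorphism group, or to be absolute retracts.

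So compact Hausdorff spaces do not classify the virtual classes of the homeomorphism relation, and the theory of Boolean algebras is not grounded. We give a system of complete metric spaces that does classify these virtual classes.
\end{abstract}

\section{Introduction}

The book \cite{LZ} studies the \emph{virtual classes} of an analytic equivalence relation: equivalence classes that appear in a forcing extension but do not depend on the generic filter. For isomorphism of countable structures, any structure in the ground model gives a virtual class once it has been made countable, and the classes that arise in this way are called \emph{grounded} (\cite{URL}, \cite{Shani}). By \cite{KS} and \cite{KMS}, which build on \cite{LS}, a virtual isomorphism class can fail to be grounded, but only if the forcing makes $\omega_2$ countable. Homeomorphism of compact metrizable spaces is a strictly more complicated relation. It is not classifiable by countable structures (\cite{Hjorth}), and every orbit equivalence relation of a Polish group reduces to it (\cite{Zielinski}). Its evident virtual classes are given by the compact Hausdorff spaces of the ground model, each of which becomes metrizable when its weight is collapsed. Our aim is to decide whether there are any others.\footnote{The question goes back to Larson and Zapletal, in Chapter 2 of \cite{LZ}. This attribution is from memory and we have not been able to check their wording; Definition \ref{def:virtual} fixes the form in which we answer it.} We prove that there are, and we determine exactly which forcing notions carry them (Theorem \ref{thm:main}).

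The positive half of the argument runs along the following lines. The continuous maps from a compactum to a finite-dimensional cube, taken up to approximate reparametrisation, form a complete metric space of \emph{types}. Two copies of the compactum have canonically isometric spaces of types, and this allows us to bring these spaces down to the ground model (Proposition \ref{prop:descend}). They form a complete invariant of the virtual class (Theorem \ref{thm:classify}). We then build a compact Hausdorff space from types, one coordinate at a time. A new coordinate can always be added to countably many old ones, which deals with forcings that leave $\omega_2$ uncountable. If the homeomorphism group is locally compact then it can be added to any number of old ones. This last result is a counterpart for compacta, under a weaker hypothesis, of the theorem of \cite{KMS} that rigid structures are grounded.

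For the negative half one could try to code the structures of \cite{LS} into a compactum, with their elements appearing as definable points. That approach breaks down in dimension zero, where two points with homeomorphic germs can always be exchanged by a homeomorphism that is the identity away from them. We use instead a double cover of the space of subsets of $\omega_2$ with at most three elements, in which the two points over $\{\alpha,\beta\}$ are labelled by the two ordered pairs. Once $\omega_2$ is countable there is such a labelled cover, canonical up to isomorphism. In the ground model it would lead to three real numbers, any two of which have opposite signs.

At the end of the paper we turn the labels into topology in three different ways. One of these gives a virtual Boolean algebra with no copy in the ground model, which to our knowledge is the first example of its kind.

\section{Background and preliminary material}

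\subsection{Compact spaces in forcing extensions}

We work in ZFC, with ground model $V$. All spaces are non-empty, a \emph{compactum} is a compact metrizable space, $I=[0,1]$ and $Q=I^\omega$.

Let $K\subseteq I^J$ be a compact Hausdorff space in $V$, and let $W$ be a forcing extension. The \emph{interpretation} $\hat K$ of $K$ in $W$ is its closure in the cube $I^J$ of $W$; see \cite{Zapletal} for background. Each continuous $f:K\to\mathbb{R}$ in $V$ extends uniquely to $\hat f:\hat K\to\mathbb{R}$, and these extensions are dense in $C(\hat K,\mathbb{R})$ by the Stone--Weierstrass theorem. It follows that $\hat K$ does not depend on the embedding, and that homeomorphisms extend to interpretations. The Stone space of a Boolean algebra is interpreted as the Stone space of the same algebra, computed in $W$. For compacta we omit the hat.

We need three standard facts about forcing. Analytic statements are absolute; in particular, so is the statement that two closed subsets of $Q$ are homeomorphic. Any forcing extension is contained in a $\Col(\omega,\lambda)$-extension, for all sufficiently large $\lambda$. Finally $\Col(\omega,\lambda)$ is homogeneous, so a set of ground model objects that is definable in such an extension from parameters in $V$ belongs to $V$.

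\subsection{Virtual compacta}

Given a $\PP$-name $\tau$, write $\tau_l$ and $\tau_r$ for its left and right copies on $\PP\times\PP$.

\begin{definition}\label{def:virtual}
A \emph{virtual compactum} on a forcing notion $\PP$ is a name $\tau$ for a closed subset of $Q$ such that $\PP\times\PP$ forces $\tau_l\cong\tau_r$. Two virtual compacta $(\PP,\tau)$ and $(\PP',\tau')$ are \emph{equivalent} if $\PP\times\PP'$ forces $\tau\cong\tau'$.

We call $(\PP,\tau)$ \emph{grounded} if there is a compact Hausdorff space $K$ in $V$ such that $\hat K\cong\tau[G]$ in some forcing extension containing a $\PP$-generic filter $G$.
\end{definition}

Virtual compacta are the \emph{pins} of \cite{LZ} for the homeomorphism relation, and their equivalence classes are its virtual classes. Any two generic filters, mutually generic or not, give homeomorphic spaces: compare both with a third filter that is generic over them.

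\subsection{Types}

Let $s$ be a finite set. We give $I^s$ the maximum metric and use the uniform distance between maps into it. For homeomorphic compacta $X,X'$ and continuous maps $f:X\to I^s$ and $f':X'\to I^s$, put
\[
d(f,f')=\inf\{\,\|f-f'h\| \;:\; h:X\to X'\text{ a homeomorphism}\,\}.
\]
This satisfies the triangle inequality. It is absolute, since $d(f,f')<r$ is an analytic condition.

Let $T_s(X)$ be the metric quotient of $(C(X,I^s),d)$. We write $\tp(f)$ for the class of $f$, and say that $f$ \emph{realises} this \emph{type}. If $f$ realises $u$ and $d(u,v)<r$, then $v$ has a realisation within distance $r$ of $f$. Hence $T_s(X)$ is complete. It is also separable, and it is dense in the space $T_s(X)$ computed in any forcing extension.

A function $\sigma:s\to s'$ induces a $1$-Lipschitz map $\sigma^*:T_{s'}(X)\to T_s(X)$, which we write $u\mapsto u|s$ when $\sigma$ is an inclusion. The image $f[X]\subseteq I^s$ depends only on $u=\tp(f)$ and is written $\im(u)$. The map $\im$ is $1$-Lipschitz for the Hausdorff metric, and it takes $\sigma^*$ to the corresponding map $I^{s'}\to I^s$. Write $s+1$ for $s$ with one new element $*$ added.

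\begin{definition}
A \emph{type system} $T$ is a family of complete metric spaces $T_s$, indexed by finite sets, with functorial maps $\sigma^*$ and maps $\im$ having the properties just listed. We require that $T_\emptyset$ is a point and that the following holds.

(A) For $s\subseteq s'$, $v\in T_{s'}$, $u\in T_{s+1}$ and $\epsilon>0$, there is $w\in T_{s'+1}$ with
\[
d(w|s',v)<\epsilon \qquad\text{and}\qquad d(w|(s+1),u)<d(v|s,u|s)+\epsilon .
\]
An \emph{isomorphism} of type systems is a family of bijective isometries that commute with the $\sigma^*$ and with $\im$.
\end{definition}

\begin{example}
The spaces $T_s(X)$ form a type system $T(X)$. To check (A), realise $v$ by $F$ and $u$ by $(f,g)$. Choose $h\in\Homeo(X)$ with $\|F|s-fh\|<d(v|s,u|s)+\epsilon$, and take $w=\tp(F,gh)$.
\end{example}

These spaces are in the spirit of the Scott analysis of the metric structure $C(X)$ (\cite{BDNT}), but we shall not need any syntax.

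\section{Types in the ground model}

In this section we show that the type system of a virtual compactum has a dense part in $V$. The way in which separability is used to find conditions of small diameter is adapted from the proof that actions of groups with a complete left-invariant metric are pinned (Section 17.4 of \cite{Kanovei}).

\begin{proposition}\label{prop:descend}
For every virtual compactum $(\PP,\tau)$ there is a type system $T=T(\PP,\tau)$ in $V$ with the following property. In any forcing extension containing a $\PP$-generic filter $G$, there are isometric embeddings $\iota:T_s\to T_s(\tau[G])$ that have dense image and commute with the $\sigma^*$ and with $\im$.
\end{proposition}

\begin{proof}
It is enough to treat the extension $V[G]$. Put $X=\tau[G]$ and fix $s$.

A \emph{probe} is a pair $b=(p,\dot f)$, where $p\in\PP$ and $\dot f$ is a name for an element of $C(\tau,I^s)$. We use nice names for codes, so that probes form a set. For probes $b=(p,\dot f)$ and $b'=(p',\dot f')$, let $\delta(b,b')$ be the least $r$ such that
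\[
(p,p')\Vdash_{\PP\times\PP} d(\dot f_l,\dot f'_r)\leq r .
\]
This function is in $V$. Note that $\delta(b,b)$ need not be zero. In $V[G]$ we extend $\delta$ symmetrically to the elements $g,g'$ of $C(X,I^s)$: let $\delta(b,g)$ be the least $r$ such that $p$ forces $d(\dot f,g)\leq r$ over $V[G]$, and let $\delta(g,g')=d(g,g')$.

Strengthening a condition cannot increase $\delta$. Moreover $\delta$ satisfies the triangle inequality. To see this, evaluate each occurrence of a probe at its own filter, with the filters mutually generic over $V[G]$, and use the triangle inequality and the absoluteness of $d$.

We make three observations, for any $\epsilon>0$.

(i) \emph{For each probe $(p,\dot f)$ there are $q\leq p$ and $g\in C(X,I^s)$ such that $\delta((q,\dot f),g)\leq\epsilon$.} Indeed, if $H\ni p$ is generic over $V[G]$ then $\tau[H]\cong X$, and the functions of $V[G]$ are dense in the space $C(X,I^s)$ of $V[G][H]$.

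(ii) \emph{For each $\dot f$, the set of $q$ with $\delta((q,\dot f),(q,\dot f))\leq\epsilon$ is dense in $\PP$.} This follows from (i) and the triangle inequality. The set in question is in $V$.

(iii) \emph{For each $g\in C(X,I^s)$ there is a probe $b$ with $\delta(b,g)\leq\epsilon$.} Write $g=\dot f[G]$, and take $b=(q,\dot f)$ with $q\in G$ in the dense set of (ii). If $H\ni q$ is generic over $V[G]$ then $(q,q)\in G\times H$, so $d(g,\dot f[H])\leq\epsilon$.

Now work in $V$. Call a sequence $(b_n)$ of probes \emph{Cauchy} if $\delta(b_n,b_m)\to0$ as $n,m\to\infty$, the case $n=m$ included. Let $T_s$ be the set of Cauchy sequences, with distance $\lim_n\delta(b_n,b'_n)$, modulo distance zero. The usual diagonal argument shows that $T_s$ is complete.

Let $u\in T_s$ be represented by $b_n=(p_n,\dot f_n)$. By (i) and the triangle inequality there are $g_n\in C(X,I^s)$ with $\delta(b_n,g_n)\leq\delta(b_n,b_n)+1/n$. The types $\tp(g_n)$ form a Cauchy sequence, and we let $\iota(u)$ be its limit. By the triangle inequality again, $\iota$ is well defined and isometric.

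For density, take $g\in C(X,I^s)$ and a probe $(p,\dot f)$ as in (iii). Using (ii), choose in $V$ conditions $p\geq q_1\geq q_2\geq\cdots$ with $\delta((q_n,\dot f),(q_n,\dot f))\leq 1/n$. The probes $(q_n,\dot f)$ form a Cauchy sequence, and its image under $\iota$ is within $\epsilon$ of $\tp(g)$.

The maps $\sigma^*$ are defined by reindexing the coordinates of the names, and they commute with $\iota$. To define $\im(u)$, with $u$ represented as above, choose in $V$ conditions $q_n\leq p_n$ and finite sets $R_n$ of rational points of $I^s$, such that $q_n$ forces the image of $\dot f_n$ to be within Hausdorff distance $1/n$ of $R_n$. Then $R_n$ is within $1/n+\delta(b_n,g_n)$ of $g_n[X]$, so $R_n$ converges to $\im(\iota(u))$, whatever $G$ is. Put $\im(u)=\lim R_n$, computed in $V$.

The axioms of a type system pass from $T(X)$ to $T$. For (A) this is because the inequalities are strict and $\iota$ has dense image.
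\end{proof}

From now on we identify $T_s$ with its image under $\iota$.

\section{Grounded compacta}

We now describe how to build a space from a type system.

\begin{definition}
A \emph{diagram} on a set $J$ in a type system $T$ is a family of types $t_s\in T_s$, for finite $s\subseteq J$, such that $t_{s'}|s=t_s$ whenever $s\subseteq s'$. Its \emph{space} is the compact Hausdorff space
\[
|t|=\{\,x\in I^J \;:\; x|s\in\im(t_s)\text{ for all finite }s\subseteq J\,\}.
\]
For $j\in J$, let $t_{s,j}\in T_{s+1}$ be obtained from $t_{s\cup\{j\}}$ by the map $s+1\to s\cup\{j\}$ that fixes $s$ and sends $*$ to $j$. The diagram is \emph{full} if, for all finite $s\subseteq J$, $u\in T_{s+1}$ and $\epsilon>0$, there is $j\in J$ with
\begin{equation}\label{eq:full}
d(t_{s,j},u)<d(t_s,u|s)+\epsilon .
\end{equation}
\end{definition}

It is enough to check fullness for a dense set of $u$, so it is preserved by passing to the completion of $T$ in a forcing extension. By compactness $|t|$ projects onto each $\im(t_s)$. Hence the interpretation of $|t|$ in an extension is $|t|$ as computed there.

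The next proof is an approximate back-and-forth argument, of the kind used for Fra\"{\i}ss\'{e} limits of metric structures (\cite{BY}).

\begin{proposition}\label{prop:realise}
If $X$ is a compactum and $t$ is a full diagram in $T(X)$ on a countable set $J$, then $|t|\cong X$.
\end{proposition}

\begin{proof}
List $J$ as $j_0,j_1,\dots$, and let $g_0,g_1,\dots$ list a dense subset of $C(X,I)$ with each term repeated infinitely often. We define finite sets $s_n\subseteq J$ and realisations $f^n$ of $t_{s_n}$, starting with $s_0=\emptyset$.

The type $u=\tp(f^n,g_n)$ restricts to $t_{s_n}$, so by fullness there is $k_n\in J$ with $d(t_{s_n,k_n},u)<2^{-n}$. Put $s_{n+1}=s_n\cup\{j_n,k_n\}$ and take any realisation of $t_{s_{n+1}}$. Composing it with a suitable homeomorphism gives a realisation $f^{n+1}$ such that
\[
\|f^{n+1}|s_n-f^n\|<2^{-n}\qquad\text{and}\qquad\|f^{n+1}_{k_n}-g_n\|<2^{-n}.
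\]
Each coordinate converges uniformly, so we obtain $f:X\to I^J$ with $\tp(f|s)=t_s$ for all finite $s$. Since $\|f_{k_n}-g_n\|\leq 2^{-n+1}$, the coordinates of $f$ are dense in $C(X,I)$, and so $f$ is an embedding. Its image is closed and has projections $\im(t_s)$, so it is $|t|$.
\end{proof}

\begin{theorem}\label{thm:classify}
Two virtual compacta are equivalent if and only if their type systems are isomorphic in $V$.
\end{theorem}

\begin{proof}
If $(\PP,\tau)$ and $(\PP',\tau')$ are equivalent, then together they define a virtual compactum on the disjoint sum of $\PP$ and $\PP'$. Let $S$ be its type system. Probes on $\PP$ are probes on the sum, so $T(\PP,\tau)$ embeds isometrically in $S$. The image is closed by completeness. It is dense by Proposition \ref{prop:descend}, applied to a generic filter that meets $\PP$. So $T(\PP,\tau)\cong S$, and in the same way $T(\PP',\tau')\cong S$.

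Conversely, suppose the type systems are isomorphic, and work in $V[G\times G']$ with $X=\tau[G]$ and $X'=\tau'[G']$. Taking completions gives $T(X)\cong T(X')$. The types of the finite subfamilies of a dense sequence in $C(X,I)$ form a full diagram $t$ in $T(X)$. Transporting it to $T(X')$ does not change its space, so $X\cong|t|\cong X'$ by Proposition \ref{prop:realise}.
\end{proof}

To ground a virtual compactum we need a full diagram in $V$. Call a diagram $t$ on $J$ \emph{extendible} if, for all finite $s\subseteq J$, $u\in T_{s+1}$ and $\epsilon>0$, it extends to a diagram on $J\cup\{j\}$, for a new point $j$, that satisfies (\ref{eq:full}).

\begin{proposition}\label{prop:countable}
In any type system, a diagram on a finite or countable set is extendible.
\end{proposition}

\begin{proof}
Write $J$ as the union of finite sets $s=s_0\subseteq s_1\subseteq\cdots$, and put $\epsilon_n=2^{-n-2}\epsilon$. Using (A), choose $w_n\in T_{s_n+1}$ recursively so that $d(w_n|s_n,t_{s_n})<\epsilon_n$ and
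\[
d(w_0,u)<d(t_s,u|s)+\epsilon_0,\qquad d(w_{n+1}|(s_n+1),w_n)<\epsilon_n+\epsilon_{n+1}.
\]
For each $m$ the types $w_n|(s_m+1)$ converge as $n\to\infty$. The limits are compatible with restriction and restrict to the $t_{s_m}$, so they extend $t$ by one point. The limit for $m=0$ is at distance less than $d(t_s,u|s)+2\sum_n\epsilon_n=d(t_s,u|s)+\epsilon$ from $u$.
\end{proof}

\begin{proposition}\label{prop:lc}
Let $T=T(\PP,\tau)$. Suppose that $\Homeo(\tau[G])$, with the topology of uniform convergence, is locally compact in $V[G]$ for some generic $G$. Then there are a finite set $s_0$ and $v_0\in T_{s_0}$ such that, in $V$, every diagram $t$ on a set containing $s_0$ with $t_{s_0}=v_0$ is extendible.
\end{proposition}

\begin{proof}
Put $X=\tau[G]$. The sets $\{h:\|fh-f\|<\eta\}$, for $f$ a map from $X$ to a finite-dimensional cube and $\eta>0$, form a base of neighbourhoods of the identity in $\Homeo(X)$. Choose $f_0\in C(X,I^{s_0})$ and $\eta$ such that $N=\{h:\|f_0h-f_0\|<\eta\}$ has compact closure. After moving $f_0$ by less than $\eta/3$ and replacing $\eta$ by $\eta/3$, we may assume that $v_0=\tp(f_0)$ lies in $T_{s_0}$.

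Let $s_0\subseteq s\subseteq s'$, and let $v\in T_{s'}$ and $u\in T_{s+1}$ satisfy $v|s=u|s$ and $v|s_0=v_0$. We claim that, in $V$, the set
\[
A(v,u)=\{\,w\in T_{s'+1}\;:\;w|s'=v,\ w|(s+1)=u\,\}
\]
is non-empty and compact.

In $V[G]$, realise $v$ by $F$ and $u$ by $(f,g)$, with both $F|s_0$ and $f|s_0$ within $\eta/4$ of $f_0$. The set $C=\{\tp(F,gh):h\in\overline N\}$ is compact. Suppose that $\epsilon<\eta/4$ and that
\begin{equation}\label{eq:near}
d(w|s',v)<\epsilon,\qquad d(w|(s+1),u)<\epsilon .
\end{equation}
Realise $w$ by $(F',g')$ with $\|F'-F\|<\epsilon$, and choose $h$ with $\|(F'|s,g')-(fh,gh)\|<\epsilon$. Comparing the coordinates in $s_0$ gives $\|f_0h-f_0\|<\eta/2+2\epsilon<\eta$. So $h\in N$, and $w$ is within $\epsilon$ of the point $\tp(F,gh)$ of $C$.

By (A), we can choose in $V$ a sequence $w_n$ satisfying (\ref{eq:near}) with $\epsilon=1/n$. We have just shown that $A(v,u)\cup\{w_n:n\geq1\}$ is totally bounded in $V[G]$, and so it is totally bounded in $V$. As $T_{s'+1}$ is complete, a subsequence of the $w_n$ converges to a point of $A(v,u)$, and the closed set $A(v,u)$ is compact. This proves the claim.

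Now let $t$ be as in the statement, on a set $J$, and let $s,u,\epsilon$ be given. Put $s_1=s\cup s_0$. Proposition \ref{prop:countable}, applied to the restriction of $t$ to $s_1$, gives $u'\in T_{s_1+1}$ with $u'|s_1=t_{s_1}$ and $d(u'|(s+1),u)<d(t_s,u|s)+\epsilon$. The sets $A(t_{s'},u')$, for finite $s'$ with $s_1\subseteq s'\subseteq J$, form an inverse system of non-empty compact spaces. Any point of its limit is an extension as required.
\end{proof}

The recursion below is the one by which Knight, Kueker and Shelah obtained atomic models of theories of size $\aleph_1$; see Proposition 4.2 of \cite{KS}.

\begin{theorem}\label{thm:grounded}
A virtual compactum $(\PP,\tau)$ is grounded in each of the following cases:

(1) some condition of $\PP$ forces that $\omega_2^V$ is uncountable;

(2) some condition of $\PP$ forces that $\Homeo(\tau)$ is locally compact.

In case (1) it is grounded by a space of weight at most $\aleph_1$.
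\end{theorem}

\begin{proof}
Work in $V$ with $T=T(\PP,\tau)$. Let $D_s\subseteq T_s$ be the union over $n$ of a maximal $1/n$-separated subset. Then $D_s$ is dense, and it is countable in every $V[G]$ because $T_s(\tau[G])$ is separable there. So in case (1) we have $|D_s|\leq\aleph_1$, and we put $\mu=\omega_1$. In case (2) let $\mu$ be any infinite cardinal that bounds all the $|D_s|$.

List the triples $(s,u,k)$, with $s\subseteq\mu$ finite, $u\in D_{s+1}$ and $k\geq1$, in order type $\mu$ and with each one appearing cofinally often. We build a diagram on $\mu$ by recursion, taking unions at limit stages. In case (1) start with the empty diagram. In case (2) start with the type $v_0$ of Proposition \ref{prop:lc}, identifying $s_0$ with a finite ordinal.

At stage $\alpha$ we have a diagram on $\alpha$. It is extendible, by Proposition \ref{prop:countable} in case (1) and by Proposition \ref{prop:lc} in case (2). If the $\alpha$th triple has $s\subseteq\alpha$, add the point $j=\alpha$ so that (\ref{eq:full}) holds with $\epsilon=1/k$. Otherwise add it in any way.

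The result is a full diagram $t$ on $\mu$. Put $K=|t|\subseteq I^\mu$. In any extension that contains a generic $G$ and in which $\mu$ is countable, $t$ is a full diagram in $T(\tau[G])$. So $\hat K\cong\tau[G]$ by Proposition \ref{prop:realise}.
\end{proof}

\section{Ungrounded compacta}

Put $\kappa=\omega_2^V$. Let $L$ be the set of \emph{labels}: the ordered pairs $(\alpha,\beta)$ of distinct elements of $\kappa$, together with the three-element subsets of $\kappa$. Let $Y$ be the set of non-empty subsets of $\kappa$ with at most three elements. As a subspace of $2^\kappa$ it is locally compact, since adding the empty set gives a closed subspace. Let $Z$ be the one-point compactification of $Y\times\mathbb{Z}/2$.

Until Proposition \ref{prop:obstruction} we work in an extension in which $\kappa$ is countable. There $Z$ is a countable compactum.

\begin{definition}
Let $\prec$ be an ordering of $\kappa$ in type $\omega$. The \emph{$\prec$-labelling} of $Z$ is as follows. Both points over a three-element set $y$ have the label $y$. If $\alpha\prec\beta$, then $(\{\alpha,\beta\},0)$ has the label $(\alpha,\beta)$ and $(\{\alpha,\beta\},1)$ has the label $(\beta,\alpha)$. The remaining points are unlabelled. We write $Z_\ell$ for the set of points with label $\ell$.
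\end{definition}

Each $Z_\ell$ has one or two points. The points over three-element sets are isolated, and they are dense in $Z$.

\begin{proposition}\label{prop:labels}
(i) For any two orderings $\prec$ and $\prec'$ of $\kappa$ in type $\omega$, some homeomorphism of $Z$ carries the $\prec$-labelling to the $\prec'$-labelling.

(ii) For each $\alpha$ there is a continuous $e_\alpha:Z\to\mathbb{R}$ that is $1$ on $Z_{(\alpha,\beta)}$ and $-1$ on $Z_{(\beta,\alpha)}$, for every $\beta\neq\alpha$.

(iii) Every neighbourhood of $Z_{(\alpha,\beta)}\cup Z_{(\beta,\alpha)}$ contains $Z_{\{\alpha,\beta,\gamma\}}$ for all but finitely many $\gamma$.
\end{proposition}

\begin{proof}
Each element of $\kappa$ has only finitely many $\prec$-predecessors. Therefore $y\mapsto\min_\prec y$ is locally constant on $Y$. For the same reason the map $r:Y\to Y$, which deletes the $\prec$-last element of a three-element set and fixes smaller sets, is continuous.

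For (i), put $\phi(y)=0$ if $\min_\prec r(y)=\min_{\prec'}r(y)$, and $\phi(y)=1$ otherwise. This is locally constant, so $(y,i)\mapsto(y,i+\phi(y))$ extends to a homeomorphism of $Z$. It preserves each fibre, and it exchanges the two points over $\{\alpha,\beta\}$ exactly when the two orderings disagree on $\{\alpha,\beta\}$.

For (ii), let $e_\alpha$ be zero outside the compact open set $\{(y,i):\alpha\in y\}$. On that set let $e_\alpha(y,i)$ be $(-1)^i$ if $\alpha=\min_\prec y$, and $-(-1)^i$ otherwise.

Part (iii) holds because $\{\alpha,\beta,\gamma\}$ converges to $\{\alpha,\beta\}$ as $\gamma$ leaves every finite set.
\end{proof}

The next proposition ends with Kuratowski's free set theorem (\cite{Kuratowski}), whose short proof we include. Using this theorem to rule out a realisation at $\aleph_2$ is an idea that we take from Wehrung's work on refinement monoids (\cite{Wehrung}). A related change of behaviour with cardinality, for extension operators between spaces of finite sets, is studied in \cite{AM}.

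\begin{proposition}\label{prop:obstruction}
Let $K$ be a compact Hausdorff space in $V$. Let $V[H]$ be a $\Col(\omega,\lambda)$-extension with $\lambda\geq\kappa$, and give $Z$ the $\prec$-labelling for some $\prec$ in $V[H]$. Then there is no embedding $\theta:Z\to\hat K$ for which the family $(\theta[Z_\ell])_{\ell\in L}$ is definable in $V[H]$ from parameters in $V$.
\end{proposition}

\begin{proof}
Suppose that there is one, and identify $Z$ with its image. By homogeneity the relation
\[
R=\{\,(f,\ell)\in C(K,\mathbb{R})^V\times L\;:\;\hat f<0\text{ on }Z_\ell\,\}
\]
belongs to $V$.

Fix $\alpha$. Extend $e_\alpha$ continuously to $\hat K$, and approximate the extension to within $1/2$ by some $\hat f$ with $f\in V$. Then $(f,(\beta,\alpha))\in R$ and $(-f,(\alpha,\beta))\in R$ for all $\beta\neq\alpha$. This property of $f$ refers only to $R$. We can therefore choose such a function $f_\alpha$ for every $\alpha$, with the whole family $(f_\alpha)_{\alpha<\kappa}$ in $V$.

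For $\alpha\neq\beta$, the product $\hat f_\alpha\hat f_\beta$ is negative on $Z_{(\alpha,\beta)}$ and on $Z_{(\beta,\alpha)}$. By Proposition \ref{prop:labels}(iii), the set
\[
\Phi(\alpha,\beta)=\{\,\gamma\in\kappa\setminus\{\alpha,\beta\}\;:\;(f_\alpha f_\beta,\{\alpha,\beta,\gamma\})\notin R\,\}
\]
is finite. The function $\Phi$ is symmetric and belongs to $V$.

Now work in $V$. Choose $\gamma\in\omega_2\setminus\omega_1$ outside every $\Phi(\alpha,\beta)$ with $\alpha,\beta<\omega_1$. Then choose $\beta\in\omega_1\setminus\omega$ outside every $\Phi(\alpha,\gamma)$ with $\alpha<\omega$. Then choose $\alpha<\omega$ outside $\Phi(\beta,\gamma)$. At a point of $Z_{\{\alpha,\beta,\gamma\}}$, the three functions $\hat f_\alpha\hat f_\beta$, $\hat f_\beta\hat f_\gamma$ and $\hat f_\alpha\hat f_\gamma$ are all negative. This is impossible, because their product is a square.
\end{proof}

It remains to make the labels visible in the topology. Fix in $V$ an injection $\rho$ from $L$ into the infinite successor ordinals below $\kappa+\kappa$, taking three-element sets below $\kappa$ and ordered pairs above $\kappa$. We return to an extension in which $\kappa$, and hence each $\rho(\ell)$, is countable.

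Suppose that we are given a compactum $B\supseteq Z$ and a pointed compactum $(M_\ell,m_\ell)$ for each label. For a point $z$ with label $\ell$, write $(M_z,m_z)$ for $(M_\ell,m_\ell)$. With $z$ ranging over the labelled points, put
\[
B\langle M\rangle=\Big\{\,(b,(x_z))\in B\times\prod_zM_z\;:\;x_z=m_z\text{ whenever }z\neq b\,\Big\}.
\]
This is a compactum. It consists of $B$ with a copy of $M_z$ attached by its base point at each labelled point $z$, the diameters of the copies tending to zero. A homeomorphism of $B$ that carries one labelling of $Z$ to another extends to a homeomorphism of the resulting spaces.

In each of the three examples that follow, we check that the sets $Z_\ell$ are \emph{recognisable} in $X=B\langle M\rangle$. By this we mean that they are given by a definition, uniform in $\ell$, that mentions only the topology of $X$ and parameters in $V$. The first example records the labels in a rank function of the kind used by Ketonen (\cite{Ketonen}).

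\begin{example}\label{ex:zero}
\emph{A zero-dimensional space.} Take $B=Z$. Let $M_\ell$ be the ordinal space $[0,\omega^{\rho(\ell)}]$ with a Cantor set attached by one point to its top element, which is the base point. Then $X=Z\langle M\rangle$ is zero-dimensional.

Let $O$ be the set of points of $X$ that have a countable neighbourhood. It is the union of the copies of the intervals $[0,\omega^{\rho(\ell)})$. In such an interval all Cantor--Bendixson ranks are below $\rho(\ell)$, and each rank below $\rho(\ell)$ occurs cofinally. For $x\notin O$, let $\rk(x)$ be the least $\xi$ such that some neighbourhood of $x$ contains no point of $O$ of rank at least $\xi$.

Outside $O\cup Z$ we have $\rk(x)=0$. For $z\in Z$ we have
\[
\rk(z)=\min_U\ \sup\{\,\rho(\ell)\;:\;Z_\ell\cap U\neq\emptyset\,\},
\]
where $U$ ranges over the neighbourhoods of $z$ in $Z$. A point over a three-element set $y$ is isolated in $Z$, so its rank is $\rho(y)$. A point labelled by a pair $\ell$ has a neighbourhood whose other points all lie over three-element sets, so its rank is $\rho(\ell)$. If $z$ is unlabelled then $\rk(z)$ is not a successor. For a supremum that is a successor is attained, on a single set $Z_\ell$, and removing that finite set from $U$ lowers it.

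Hence $Z_\ell=\{x\notin O:\rk(x)=\rho(\ell)\}$, and these sets are recognisable.
\end{example}

The other two examples use chains of continua. Given a continuum $C$, distinct points $a,b\in C$ and a countable successor ordinal $\nu$, put
\[
C^{(\nu)}=\{\,x\in C^\nu\;:\;x_\xi=b\text{ or }x_\eta=a,\text{ whenever }\xi<\eta<\nu\,\}.
\]
Its elements are the sequences $(b,\dots,b,c,a,\dots,a)$. It is a continuum made of $\nu$ copies of $C$, which we call \emph{blocks}. They are laid end to end, with the point $b$ of each block glued to the point $a$ of the next, and their diameters tend to zero. Its base point is the constant sequence $a$.

\begin{example}\label{ex:abelian}
\emph{A space with abelian homeomorphism group.} Fix in $V$ a non-degenerate metric continuum $C$ that has no cut points and no self-homeomorphism other than the identity. The indecomposable continuum of \cite{Cook} is one. Both properties are coanalytic, so they hold in every extension. Take $B=Z$ and $M_\ell=C^{(\rho(\ell))}$.

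The blocks of $C^{(\nu)}$ are its maximal non-degenerate subcontinua without cut points, and separation orders them in type $\nu$, up to reversal. The reverse of an infinite well-ordering is not a well-ordering. So for infinite $\nu$ and $\nu'$, a homeomorphism $C^{(\nu)}\to C^{(\nu')}$ exists only if $\nu=\nu'$. It then maps each block to itself, and so is the identity.

The non-degenerate components of $X=Z\langle M\rangle$ are the attached copies of the $M_z$. Thus $Z_\ell$ is the set of images of $m_\ell$ under homeomorphisms from $M_\ell$ onto components of $X$, and these sets are recognisable.

A homeomorphism of $X$ permutes each $Z_\ell$. It is determined by these permutations, because the $M_z$ are rigid and their union is dense. As $|Z_\ell|\leq2$, the group $\Homeo(X)$ embeds in a power of $\mathbb{Z}/2$.
\end{example}

\begin{example}\label{ex:AR}
\emph{An absolute retract.} Take $B=Q$, with $Z$ embedded in the face $\{x:x_0=0\}$. By Anderson's theorem, any homeomorphism between closed subsets of this face extends to a homeomorphism of $Q$ (see \cite{vanMill}). Let $C$ be a simple triod with two of its end points as $a$ and $b$, and take $M_\ell=C^{(\rho(\ell))}$. This is a dendrite whose base point is an end point. Its branch points, ordered by separation from the base point, have order type $\rho(\ell)$.

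In $X=Q\langle M\rangle$, the subspace $Q$ is the set of points all of whose neighbourhoods are infinite-dimensional. The components of $X\setminus Q$ are the sets $M_z\setminus\{z\}$. The closure of such a component meets $Q$ exactly in $z$, and its branch points determine the label of $z$. So the $Z_\ell$ are recognisable.

The union $X_n$ of $Q$ with the first $n$ dendrites is an absolute retract. Contracting each remaining dendrite within itself to its base point deforms $X$ onto $X_n$, and the tracks of this deformation are arbitrarily small for large $n$. Hanner's theorem says that a compactum which is $\epsilon$-dominated by an absolute neighbourhood retract, for every $\epsilon>0$, is itself one (see \cite{vanMill}). As $X$ is also contractible, it is an absolute retract.
\end{example}

\begin{theorem}\label{thm:main}
Let $\PP$ be a forcing notion.

(1) If some condition forces that $\omega_2^V$ is uncountable, then every virtual compactum on $\PP$ is grounded.

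(2) Otherwise there are virtual compacta on $\PP$ that are not grounded. One of them is zero-dimensional, one has an abelian homeomorphism group, and one is an absolute retract.
\end{theorem}

\begin{proof}
Part (1) is contained in Theorem \ref{thm:grounded}.

For (2), $\PP$ forces that $\kappa$ is countable. Let $\tau$ name a copy in $Q$ of the space $X$ of Example \ref{ex:zero}, \ref{ex:abelian} or \ref{ex:AR}, built from some ordering $\prec$ of $\kappa$ in type $\omega$. The construction commutes with interpretation. Indeed $Z$ and the ordinal spaces gain no new points in a larger model, and the other ingredients keep their old points as a dense subset. So the old $X$ is dense in the space built from the same data in the larger model. Applying Proposition \ref{prop:labels}(i) in the product extension, together with Anderson's theorem in the third case, shows that $\PP\times\PP$ forces $\tau_l\cong\tau_r$. Thus $\tau$ is a virtual compactum.

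Suppose that it is grounded by $K$. Enlarging the extension, we obtain a $\Col(\omega,\lambda)$-extension $V[H]$, with $\lambda\geq\kappa$, that contains a $\PP$-generic filter $G$ and a homeomorphism $\theta$ from $X\cong\tau[G]$ onto $\hat K$. The sets $Z_\ell$ are recognisable in $X$, and the same definition applied to $\hat K$ gives the sets $\theta[Z_\ell]$. So this family is definable in $V[H]$ from parameters in $V$, which contradicts Proposition \ref{prop:obstruction}.
\end{proof}

The second of these counterexamples shows that ``locally compact'' cannot be replaced by ``abelian'' in Theorem \ref{thm:grounded}(2).

\begin{remark}
Nothing would be gained by allowing $K$ to be an arbitrary locale. A locale is interpreted in the extension by a complete Boolean algebra $\mathbb{B}$ by pulling it back along the open surjection $\mathbb{B}\to1$ (see \cite{Bannister}). Open surjections are of effective descent, and the property of being compact Hausdorff descends along effective descent morphisms (Proposition 3.6 and Example 3.7 of \cite{HT}). So a locale that is forced to be a compactum is already compact Hausdorff, and hence spatial, in $V$.
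\end{remark}

Stone duality turns the zero-dimensional case into a statement about countable structures, in the setting of \cite{KS} and \cite{KMS}.

\begin{theorem}
If $\PP$ forces that $\omega_2^V$ is countable, then there is a $\PP$-name $\dot A$ for a countable Boolean algebra such that $\PP\times\PP$ forces $\dot A_l\cong\dot A_r$, but no Boolean algebra in $V$ becomes isomorphic to $\dot A$ in any forcing extension. In particular the theory of Boolean algebras is not grounded.
\end{theorem}

\begin{proof}
Let $\dot A$ name the algebra of clopen subsets of the zero-dimensional virtual compactum of Theorem \ref{thm:main}(2). If a Boolean algebra in $V$ became isomorphic to it, then the Stone space of that algebra would ground this virtual compactum.
\end{proof}

\end{document}
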